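\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title[Oscillatory ergodic Hilbert transforms on $L^1$]{A Characterization of $L^1$ Convergence for Oscillatory Ergodic Hilbert Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hardy field functions $p$ of polynomial growth for which
\[ \sum_{n=1}^\infty \frac{e^{2\pi i p(n)}}{n}\,\tau^n f \]
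converges almost everywhere, for every integrable $f$ on every measure-preserving system. Krause, Lacey and Wierdl proved convergence when $p$ grows at a non-integer rate larger than one. We show that it suffices for $p$ to stay more than logarithmically far from every real polynomial. Closer to a polynomial, the answer is given by explicit arithmetic conditions on the coefficients. In particular, no quadratic polynomial gives convergence on $L^1$. We also determine when the maximal truncations are of weak type $(1,1)$, and prove $(1,r)$ sparse bounds in every such case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns oscillatory ergodic series at the $L^1$ endpoint. The convergence results come from sparse bounds on the integers, so we describe those first.

For a finite interval $I\subset\Z$ write $\av f_{I,r}=(|I|^{-1}\sum_I|f|^r)^{1/r}$ and $\av f_I=\av f_{I,1}$. A family $\mathcal S$ of intervals is \emph{sparse} if its members $I$ contain pairwise disjoint sets of size at least $|I|/4$. We denote by $\|T:(r,s)\|$ the best constant $C$ in
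\[
|\langle Tf,g\rangle|\le C\sup_{\mathcal S\text{ sparse}}\ \sum_{I\in\mathcal S}|I|\av f_{I,r}\av g_{I,s},
\]
for finitely supported $f,g$. A $(1,r)$ bound implies weak type $(1,1)$ and boundedness on $\ell^q$ for $1<q<r'$, as well as weighted inequalities; see \cite{CCDO}.

Consider kernels $\mu_k$, $k\ge1$, and their maximal truncations, where
\[
|\mu_k|\le2^{-k}\one_{[1,2^k]},\qquad T^*f=\sup_{l\le l'}\Bigl|\sum_{k=l}^{l'}\mu_k*f\Bigr|.
\]
The model case is
\begin{equation}\label{e:model}
\mu_k(n)=\frac{a(n)}{2n}\one_{(2^{k-1},2^k]}(n),\qquad |a(n)|\le1 .
\end{equation}
Put $\tilde\mu(n)=\overline{\mu(-n)}$. In the model case, Krause, Lacey and Wierdl \cite{KLW} proved that $\|T^*:(1,r)\|\lesssim(r-1)^{-1}$ under the hypotheses
\begin{equation}\label{e:KLW}
|\mu_j*\tilde\mu_j(h)|\lesssim2^{-(1+\epsilon)j}\quad(h\ne0),\qquad
\|\mu_j*\tilde\mu_k\|_\infty\lesssim2^{-\epsilon k-j}\quad(k+C\le j).
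\end{equation}
Our first theorem allows exceptional shifts $h$, and does not need a power saving.

\begin{theorem}\label{t:a}
Let $\eta_s>0$, and suppose that for all $1\le s\le j$
\begin{equation}\label{e:H}
\Bigl|\bigcup_{s\le k\le j}\Bigl(\bigl\{h:|\mu_j*\tilde\mu_k(h)|>\eta_s2^{-j}\bigr\}+[-2^{k-s},2^{k-s}]\Bigr)\Bigr|\le\eta_s2^j .
\end{equation}
Then
\[
\|T^*:(1,r)\|\lesssim\sum_{s\ge1}\eta_s^{1/(5r')},\qquad1<r\le2 .
\]
\end{theorem}

After the scales are split into finitely many residue classes, \eqref{e:KLW} gives \eqref{e:H} with $\eta_s\lesssim2^{-cs}$, and we recover the bound of \cite{KLW}. For weak type $(1,1)$, the decay $\eta_s\lesssim s^{-11}$ is enough.

We turn to ergodic theory. A \emph{system} is a $\sigma$-finite measure space with an invertible measure-preserving map $\tau$, and $\tau^nf=f\circ\tau^n$. The symmetric series $\sum_{n\neq0}\tau^nf/n$ converges a.e.\ for integrable $f$, by Cotlar \cite{Cot}. Its one-sided half can diverge even for $f$ of mean zero, by Halmos \cite{Hal}. One can hope to restore convergence with a phase:
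\begin{equation}\label{e:series}
\sum_{n=1}^\infty\frac{e(p(n))}n\,\tau^nf,\qquad e(t)=e^{2\pi it}.
\end{equation}
Call $p$ \emph{good} if \eqref{e:series} converges a.e.\ for every $f\in L^1$ of every system. The associated maximal operator on $\Z$ is
\[
\HH_p^*f(x)=\sup_N\Bigl|\sum_{n=1}^N\frac{e(p(n))}nf(x-n)\Bigr| .
\]
The ergodic theorem of \cite{KLW} says that ``admissible'' Hardy field functions are good. These grow at a non-integer rate larger than one, as $t^{3/2}$ does. Our main result settles the question for all Hardy field functions of polynomial growth. Below, $P(t)=\sum_j\alpha_jt^j$ is a real polynomial, $\alpha_j=0$ for $j>\deg P$, and $\|\cdot\|$ is the distance to $\Z$.

\begin{theorem}\label{t:main}
Let $p$ be a Hardy field function of polynomial growth. Exactly one of the following cases occurs.
\begin{enumerate}
\item[(A)] $|p(t)-P(t)|/\log t\to\infty$ for every real polynomial $P$. Then $p$ is good.
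\item[(B)] $p(t)=P(t)+\lambda\log t+o(\log t)$ with $\lambda\ne0$. Then $p$ is good if and only if $\alpha_j$ is irrational for some $j\ge2$.
\item[(C)] $p(t)=P(t)+o(\log t)$. Then $p$ is good if and only if both
\begin{align}
\inf_{q\ge1}\ \max_{j\ge2}\ q^{j-1}\|q\alpha_j\|&>0,\label{e:D1}\\
\inf_{q\ge1}\ \max_{j\ge3}\ \|q\alpha_j\|^{1/q}&>0.\label{e:D2}
\end{align}
\end{enumerate}
In cases \textup{(A)} and \textup{(B)}, and in case \textup{(C)} under \eqref{e:D1} and \eqref{e:D2},
\begin{equation}\label{e:sparse}
\|\HH_p^*:(1,r)\|\lesssim_p\frac1{r-1},\qquad1<r\le2 .
\end{equation}
For all remaining $p$, the operator $\HH_p^*$ is not of weak type $(1,1)$, and every irrational rotation admits an $f\in L^1$ for which the partial sums of \eqref{e:series} are unbounded a.e. If $p$ is good, then \eqref{e:series} converges a.e.\ for all $f\in L^r$, $1\le r<\infty$.
\end{theorem}

\begin{cor}
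The phases $t\log t$, $t^2\log t$, $\sqrt t$ and $P(t)+(\log t)^{1+\epsilon}$, $\epsilon>0$, are good. Moreover:
\begin{enumerate}
\item $\alpha t^2$ is not good for any real $\alpha$;
\item $\alpha t^2+\log t$ is good exactly when $\alpha$ is irrational;
\item for $d\ge3$, $\alpha t^d$ is good exactly when $\inf_qq^{d-1}\|q\alpha\|>0$;
\item $\alpha t^3+\sqrt2\,t^2$ is good exactly when $\|q\alpha\|\ge e^{-Cq}$ for some $C$ and all $q\geq 1$.
\end{enumerate}
\end{cor}

The first item is an endpoint phenomenon. On $L^2$, convergence follows from uniform bounds for exponential sums, see Darwiche and Schneider \cite{DS}, and Weyl's inequality supplies such bounds for Diophantine $\alpha$. For the two-sided quadratic operator, Kesler and Mena \cite{KM} proved $(r,r)$ sparse bounds for some $1<r<2$, uniformly in $\alpha$.

Theorem~\ref{t:a} belongs to the $TT^*$ tradition of Fefferman \cite{Fef} and Christ \cite{Chr}. As in \cite{KLW}, truncations are handled by arranging intervals in layers. When $p-P$ grows slowly but is not $o(\log t)$, we need an estimate of Carleson type. There we follow the scheme by which Fragkos and Krause \cite{FK} proved the discrete polynomial Carleson theorem: a greedy selection of correlating phases, Weyl's inverse theorem, and an exponential bound for each selected phase. We give full proofs, because our input functions depend on the scale and our kernels need not be Calder\'on--Zygmund kernels.

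Theorem~\ref{t:a} is proved in \S\ref{s:max}. In \S\ref{s:hardy} we apply it to case (C), and to the phases in (A) that are far from polynomials by a power of $t$. The other positive results are in \S\ref{s:slow}, and the negative results are in \S\ref{s:div}.

\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. The constants $c,C>0$ may change between occurrences. From \S\ref{s:hardy} on they may depend on $p$ and on fixed cutoff functions, but never on $r$. We set $r'=r/(r-1)$. The Hardy--Littlewood maximal operator $M_{HL}$ satisfies a $(1,1)$ sparse bound.

A dyadic interval is a set $I=\Z\cap[n2^k,(n+1)2^k)$ with $k=k_I\ge0$. The one of length $2^k$ containing $y$ is $I_k(y)$. We put $I^+=I\cup(I+|I|)$, so that $I\subset J$ implies $I^+\subset J^+$. For a polynomial $Q$ we write $Q^{[i]}=Q^{(i)}/i!$.

\section{A General Maximal Theorem}\label{s:max}

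\subsection{The Recursion}
A \emph{truncation} of a function $g$ is a sequence $g_k(x)=g(x)\one_{W(x)}(k)$, where each $W(x)$ is a possibly empty interval of integers. Put
\[
D_k(y)=\sum_x\mu_k(x-y)g_k(x).
\]
An \emph{$r$-configuration} consists of a dyadic interval $I_0$ of length $2^{k_0}$, a partition $\LL$ of $I_0$ into dyadic intervals, and a truncation of a function $g$ supported on $I_0^+$, such that
\[
\av g_{I^+,r}\le1\quad\text{for each dyadic $I\subset I_0$ containing a member of $\LL$.}
\]
For $y\in J\in\LL$ set $\ell(y)=k_J$. Then $|D_k(y)|\le2$ for $\ell(y)\le k\le k_0$. Define
\[
Sg(y)=\sum_{\ell(y)<k\le k_0}D_k(y),\qquad\|h\|_\LL=\frac1{|I_0|}\sum_{J\in\LL}|J|\max_J|h| .
\]
Let $\mathbf N_r$ be the supremum of $\|Sg\|_\LL$ over all $r$-configurations. Let $\mathbf M$ be the supremum of $\av{Sg}_{I_0}$ over those with $|g|\le1$.

\begin{lemma}\label{l:rec}
For $1<r\le2$ and $A\ge1$,
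\[
\|T^*:(1,r)\|\lesssim\mathbf N_r,\qquad\|T^*\|_{\ell^2\to\ell^2}\lesssim A^2\mathbf M+A^{-1/5}\mathbf N_{5/4}.
\]
\end{lemma}

\begin{proof}
We may assume that only finitely many scales occur. Choose $W(x)$ and the argument of $g(x)$ so that $\langle T^*f,|g|\rangle=\sum_k\sum_yf(y)D_k(y)$. This is a sum, over disjoint large dyadic intervals $I_0$, of
\[
\Lambda(I_0)=\sum_{y\in I_0}f(y)\sum_{1\le k\le k_{I_0}}D_k(y).
\]
Let $\mathcal E$ consist of the maximal dyadic $J\subset I_0$ with $\av f_J>10\av f_{I_0}$ or $\av g_{J^+,r}>100\av g_{I_0^+,r}$. They cover at most half of $I_0$. Complete $\mathcal E$ by singletons to a partition $\LL$. Then $\av f_J\le20\av f_{I_0}$ for $J\in\LL$, and $g\one_{I_0^+}/(200\av g_{I_0^+,r})$ gives an $r$-configuration. Hence
\[
|\Lambda(I_0)|\le C\mathbf N_r|I_0|\av f_{I_0}\av g_{I_0^+,r}+\sum_{J\in\mathcal E}|\Lambda(J)| .
\]
Iterate. The intervals $I^+$, with $I$ arising in the iteration, form a sparse family. This proves the first bound.

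For the second, stop according to the $3/2$-averages of both functions. After normalization we have a $3/2$-configuration, and $\av f_{J,3/2}\le1$ for $J\in\LL$. Write $f=f'+f''$ with $f''=f\one_{|f|>A}$, and likewise for $g$. Then $\av{f''}_J\le A^{-1/2}$, and $\av{g''}_{I^+,5/4}\le A^{-1/5}$ on the relevant intervals. Therefore
\[
\Bigl|\sum_{I_0}f\,Sg\Bigr|=\Bigl|\sum_{I_0}(f'Sg'+f'Sg''+f''Sg)\Bigr|\le(A^2\mathbf M+2A^{-1/5}\mathbf N_{5/4})|I_0| .
\]
This gives a $(3/2,3/2)$ sparse bound, and so an $\ell^2$ bound, with the stated constant.
\end{proof}

Theorem~\ref{t:a} now follows by summing the next estimate over $s$.

\begin{lemma}\label{l:s}
Fix $s\ge1$, and suppose that \eqref{e:H} holds for all $j\ge s$. In any $r$-configuration, the function $y\mapsto D_{\ell(y)+s}(y)\one_{\ell(y)+s\le k_0}$ has $\|\cdot\|_\LL$ norm $\lesssim\eta_s^{1/(5r')}$.
\end{lemma}

\subsection{Selection, and the Proof of Lemma~\ref{l:s}}
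The following lemma will be used three times. It is a greedy selection as in \cite{FK}, adapted to truncations.

\begin{lemma}\label{l:sel}
Let $1<r\le2$, $0<\delta\le1$ and $\gamma=(\delta/200)^{r'}$. Let $(g_k)$ be a truncation of $g$. Let $\mathcal A$ be a family of pairs $(I,\phi)$, with $I\subset I_0$ dyadic, such that
\[
|\phi|\le\one_{I^+},\qquad\av{g_{k_I}}_{I^+,r}\le2,\qquad\Bigl|\sum\phi\,g_{k_I}\Bigr|\ge\delta|I| .
\]
Then there is $\mathcal A'\subset\mathcal A$ with $\sum_{\mathcal A'}|I|\lesssim\gamma^{-4}|I_0|$, such that each $(I,\phi)\in\mathcal A$ is \emph{attached} to some $(I',\phi')\in\mathcal A'$, meaning that
\[
|I'|\ge|I|\quad\text{and}\quad|\langle\phi,\phi'\rangle|\ge\gamma^2|I| .
\]
\end{lemma}

\begin{proof}
Put $A=(16/\delta)^{1/(r-1)}$. The set $\{|g|>A\}$ contributes at most $8A^{1-r}|I|=\delta|I|/2$ to $\sum\phi g_{k_I}$. Replacing $g$ by $A^{-1}g\one_{|g|\le A}$, we may assume that $|g|\le1$ and $|\sum\phi g_{k_I}|\ge100\gamma|I|$. By Cauchy--Schwarz, every pair is attached to itself.

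Repeatedly select a pair with $|I|$ maximal among those not attached to an earlier selection. It suffices to bound $\sum|I_i|$ for any finite initial sequence $(I_i,\phi_i)$, since the process must then stop. We have $|\langle\phi_i,\phi_{i'}\rangle|<\gamma^2|I_i|$ for $i'<i$.

Each $I_i^+$ lies in an interval $\tilde I_i$ of length $8|I_i|$ from one of three shifted dyadic grids. Treat each grid separately. The \emph{depth} of $i$ is the number of $i'\le i$ with $\tilde I_{i'}\supset\tilde I_i$. The intervals $\tilde I_i$ of depth $v$ are disjoint, and their union $\Omega_v$ decreases with $v$. Multiply $\phi_i$ by a unimodular constant so that $\sum\phi_ig_{k_{I_i}}>0$, and let $\beta_v$ be the sum of the $\phi_i$ of depth $v$.

Put $B=\lceil\gamma^{-2}\rceil$, and consider the depths $u\le v<u+B^2$. At a point $x$, the depths whose scale belongs to $W(x)$ are consecutive. Thus
\[
\tfrac{100}8\gamma B^2|\Omega_{u+B^2}|\le\sum_{x\in\Omega_u}\ \max_{u\le v_1\le v_2<u+B^2}\Bigl|\sum_{v=v_1}^{v_2}\beta_v(x)\Bigr| .
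\]
Divide these depths into $B$ blocks of length $B$. The maximum is at most $2B$ plus the sum of the absolute values of the block sums. Within a block, each $\tilde I_i$ meets at most $B$ earlier intervals. So a block sum has squared $\ell^2$ norm at most $(B+\gamma^2B^2)|\Omega_u|$. The right side above is therefore at most
\[
(2B+B^{3/2}+\gamma B^2)|\Omega_u|\le4\gamma B^2|\Omega_u| .
\]
Hence $|\Omega_{u+B^2}|\le\frac12|\Omega_u|$, and $\sum_v|\Omega_v|\le2B^2|\Omega_1|\lesssim\gamma^{-4}|I_0|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:s}]
Put $\delta=200\eta_s^{1/(5r')}$, so that $\gamma=\eta_s^{1/5}$. We may assume $\delta\le1$. Call $J\in\LL$ bad if $k=k_J+s\le k_0$ and $|D_k(y)|>\delta$ for some $y\in J$. Choose one such $y$ for each bad $J$, and apply Lemma~\ref{l:sel} to the pairs $(I_k(y),2^k\mu_k(\cdot-y))$.

If the pair given by $(y,k)$ is attached to the one given by $(y',j)$, then
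\[
|\mu_j*\tilde\mu_k(y-y')|\ge\gamma^22^{-j}>\eta_s2^{-j}.
\]
So $J-y'$ lies in the union in \eqref{e:H}. The bad intervals are disjoint, and hence have total length $\lesssim\eta_s\gamma^{-4}|I_0|=\eta_s^{1/5}|I_0|$. Our function is bounded by $2$ on them, and by $\delta$ elsewhere.
\end{proof}

\section{Hardy Field Phases}\label{s:hardy}

A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation; see \cite{Bos} for background. We may assume that the field containing $p$ contains the real constants, the powers of $t$, and $\log t$. Its elements are eventually monotone and of constant sign, so L'H\^opital's rule applies to them. In particular, $v=O(t^\beta)$ implies $v'=O(t^{\beta-1})$. Finitely many terms of \eqref{e:series} do not matter, so we consider only large scales.

By Calder\'on's transference principle \cite{Cal}, the bound \eqref{e:sparse} gives a weak type $(r,r)$ maximal inequality on every system, for $1\le r<\infty$. Once \eqref{e:sparse} is known, it therefore suffices to prove convergence for $f\in L^1\cap L^\infty$.

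\subsection{The Three Cases}
Fix an integer $d\ge3$ with $p(t)=O(t^d)$. Let $\mathcal P$ be the space of real polynomials of degree at most $d$. Put
\[
v=p^{(d+1)},\qquad F(t)=t^{d+1}|v(t)|\lesssim t^d .
\]
The function $F$ has a limit in $[0,\infty]$. If this limit is not zero, then $tv'/v\to\omega-d-1$, where $\omega=\lim\log F(t)/\log t\in[0,d]$. In that case $|v'|\approx|v|/t$, and $F(\theta t)/F(t)\to\theta^\omega$ locally uniformly in $\theta>0$.

If $F\to0$ or $\omega=0$, we can integrate $v$ from infinity $d$ times. This gives $p=P+u$ with $P\in\mathcal P$ and
\[
t|u'(t)|=\frac1{(d-1)!}\int_1^\infty(\theta-1)^{d-1}\theta^{-d-1}F(\theta t)\,d\theta .
\]
If $F\to0$, then $tu'\to0$ and we are in case (C). If $\omega=0$, then $F(\theta t)\le\theta^{1/2}F(t)$ for large $t$ and $\theta\ge1$, so $t|u'|\sim F/d!$. A finite positive limit of $F$ thus gives case (B).

Conversely, suppose that (A) fails for a polynomial $P$. Then $P\in\mathcal P$ and $(p-P)'=O(1/t)$, so $F$ is bounded. Hence (A), (B), (C) correspond to $\lim F$ being infinite, finite and positive, or zero.

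\subsection{Exponential Sums}
We use Weyl's inequality in the following form. It is \cite[Proposition 4.3]{GT}, after a translation and Taylor's formula.

\begin{lemma}\label{l:weyl}
Let $Q\in\mathcal P$, $y\in\Z$, $L\ge1$ and $0<\theta\le1$. Suppose that $|\sum_{n\in J}e(Q(n))|\ge\theta L$ for an interval $J\subset[y-2L,y+2L]$. Then there is a positive integer $q\lesssim\theta^{-C}$ with $\|qQ^{[i]}(y)\|\lesssim\theta^{-C}L^{-i}$ for $1\le i\le d$.
\end{lemma}

We also use van der Corput's estimate \cite[Satz 4]{vdC}. If $|\Psi^{(d+1)}|\approx\lambda$ on an interval of length at most $N$, then the sum of $e(\Psi(n))$ over it is
\[
\lesssim N\bigl(\lambda^c+N^{-c}+(N^{d+1}\lambda)^{-c}\bigr).
\]

\begin{lemma}\label{l:vdc}
Suppose $F\not\to0$. Let $k$ be large, $Q\in\mathcal P$ and $h\ne0$. If $J\subset[2^{k-2},2^k]$ is an interval with $J+h\subset[2^{k-2},\infty)$, then
\[
\Bigl|\sum_{n\in J}e\bigl(p(n+h)-p(n)+Q(n)\bigr)\Bigr|\lesssim2^kZ^{-c},\qquad Z=F(2^k)\min(1,2^{-k}|h|).
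\]
\end{lemma}

\begin{proof}
The derivative of order $d+1$ of the phase is $\int_n^{n+h}v'$. Since $v'$ has constant sign, $|v'|\approx|v|/t$ and $v\to0$, its modulus is $\approx2^{-(d+1)k}Z$. As $Z\lesssim2^{dk}$, van der Corput's estimate gives the claim.
\end{proof}

In case (C), the corresponding information is a count of the exceptional shifts.

\begin{lemma}\label{l:count}
Assume \eqref{e:D1} and \eqref{e:D2}. Let $2\le L\le H$ and $0<\delta\le1$. The number of integers $|h|\le H$ such that $|\sum_{n\in J}e(P(n+h)-P(n))|\ge\delta L$ for some interval $J\subset[1,L]$ is
\[
\lesssim\delta^{-C}\,\frac HL\Bigl(L^{-c}+(L/H)^c+\frac1{\log H}\Bigr).
\]
\end{lemma}

\begin{proposition}\label{p:fast}
Suppose that $\omega>0$, or that we are in case \textup{(C)} with \eqref{e:D1} and \eqref{e:D2}. Then \eqref{e:sparse} holds and $p$ is good.
\end{proposition}

\begin{proof}[Proof, assuming Lemma~\ref{l:count}]
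Take the kernels \eqref{e:model} with $a=e(p)$. We claim that \eqref{e:H} holds with $\eta_s\lesssim2^{-\epsilon s}$, for some $\epsilon>0$.

Let $\omega>0$. Then $F(2^k)\gtrsim2^{\omega s/2}$ for $k\ge s$. Partial summation and Lemma~\ref{l:vdc} give $|\mu_j*\tilde\mu_k(h)|\lesssim2^{-j-cs}$ unless $|h|\le2^{k-\omega s/4}$. The claim follows.

In case (C), the amplitude $e(u(n+h)-u(n))/(n(n+h))$ has supremum and total variation $O(2^{-j-k})$ on the range of summation in $\mu_j*\tilde\mu_k(h)$. So the shifts with $|\mu_j*\tilde\mu_k(h)|>C\delta2^{-j}$ are counted by Lemma~\ref{l:count}, with $L=2^k$ and $H=2^j$. Their $2^{k-s}$-neighborhoods have total size
\[
\lesssim\delta^{-C}2^{j-s}\sum_{k=1}^j\Bigl(2^{-ck}+2^{-c(j-k)}+\frac1j\Bigr)\lesssim\delta^{-C}2^{j-s}.
\]
Taking $\delta=2^{-\epsilon s}$ proves the claim.

Since $\HH_p^*f\lesssim T^*f+M_{HL}f$, Theorem~\ref{t:a} gives \eqref{e:sparse}. Next, \eqref{e:H} with $s=j$ gives
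\[
\|\hat\mu_j\|_\infty^2\le\|\mu_j*\tilde\mu_j\|_1\lesssim2^{-\epsilon j}.
\]
Restricting $\mu_j$ to an interval increases $\|\hat\mu_j\|_\infty$ by a factor $O(j)$. Cut $(2^{j-1},2^j]$ into $j$ intervals of nearly equal length, and let $f\in L^1\cap L^\infty$. By the spectral theorem, the corresponding pieces of \eqref{e:series} have summable $L^2$ norms. So the partial sums converge a.e.\ along the endpoints of these intervals. Between consecutive endpoints they change by $O(\|f\|_\infty/j)$.
\end{proof}

\subsection{The Proof of Lemma~\ref{l:count}}
We need three elementary facts.

\smallskip
(F1) \emph{If a convex set of area $A$ contains $N$ points of a planar lattice of covolume $q$, not all collinear, then $N\le6A/q$.} Indeed, their convex hull splits into at least $N-2\ge N/3$ lattice triangles.

\smallskip
(F2) \emph{Let $g\in\Z$. If $\|\sum_{i<j\le d}\binom ji\gamma_jg^{j-i}\|\le\epsilon_i$ for $i_0\le i<d$, then for the same $i$,
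$\|d!\,g\gamma_{i+1}\|\lesssim\sum_{i\le l<d}\epsilon_l|g|^{l-i}$.} To see this, put $z_i=(d!/i!)g\gamma_{i+1}$. The $i$th sum, multiplied by $d!/(i+1)!$, equals $z_i$ plus bounded integer multiples of $g^{l-i}z_l$ with $l>i$. Now use downward induction.

\smallskip
(F3) \emph{Let $\Psi\in\mathcal P$ vanish somewhere in a real interval $I$, and let $\Omega=\max_I|\Psi|>0$. For $0<\theta<1$,}
\[
|\{t\in I:\|\Psi(t)\|\le\epsilon\}|\lesssim\bigl(\theta^{1/d}+\epsilon\theta^{-1}(1+\Omega^{-1})\bigr)|I| .
\]
Here we use Remez's inequality: $\max_I|Q|\le(4|I|/|E|)^d\sup_E|Q|$ for $Q\in\mathcal P$ and $E\subset I$. It shows that $|\Psi'|\ge\theta\Omega/|I|$ outside a set of measure $O(\theta^{1/d}|I|)$. On the rest of $I$, each of the $O(1+\Omega)$ relevant integers accounts for measure $O(\epsilon|I|/(\theta\Omega))$.

\medskip
\emph{Step 1: spacing.}
By Lemma~\ref{l:weyl}, there is $2\le B\lesssim\delta^{-C}$ such that each shift to be counted belongs, for some integer $1\le w\le B$, to
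\[
R=\bigl\{|h|\le H:\ \|w(P^{[i]}(h)-\alpha_i)\|\le BL^{-i}\text{ for }1\le i\le d\bigr\}.
\]
Fix $w$ with $R\neq\emptyset$. Put $z=d!\,w$ and $|R|=\eta H/L$. It suffices to show that
\begin{equation}\label{e:eta}
\eta\lesssim B^C\bigl(\min(L,H/L)^{-c}+1/\log H\bigr).
\end{equation}
Suppose $h,h+g\in R$. From $P^{[i]}(h+g)-P^{[i]}(h)=\sum_{j>i}\binom jiP^{[j]}(h)g^{j-i}$ we get
\[
\Bigl\|w\sum_{j>i}\tbinom ji\alpha_jg^{j-i}\Bigr\|\lesssim B(1+|g|/L)^dL^{-i},\qquad 1\le i<d.
\]
By (F2),
\begin{equation}\label{e:gap}
\|zg\alpha_j\|\lesssim B(1+|g|/L)^{2d}L^{1-j},\qquad2\le j\le d .
\end{equation}
On the other hand, for $g\ge1$ and $Y\ge1$, condition \eqref{e:D1} applied to $zg$ shows that
\begin{equation}\label{e:sep}
\|zg\alpha_j\|\le YL^{1-j}\text{ for all }j\ge2\quad\Longrightarrow\quad g\gtrsim L/(B^dY).
\end{equation}
So the points of $R$ are $\gtrsim B^{-d-1}L$ apart, and $\eta\lesssim B^{d+1}$.

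Put $X=B+1/\eta$, so that $\eta\lesssim B^{d+2}/X$. We will choose a large constant $C_1$, and then a much larger $C_0$. If $\min(L,H/L)\le X^{C_0}$, then \eqref{e:eta} holds. Assume therefore that
\[
\min(L,H/L)>X^{C_0}.
\]
Write $U\lessapprox V$ if $U\le X^CV$, with $C$ independent of $C_0$ and $C_1$.

We have $|R|\ge H/(XL)$, so two points of $R$ are at a distance $g_0$ with $L\lessapprox g_0\lessapprox L$. Put $q_0=zg_0$. By \eqref{e:gap}, there are integers $a_j$ with
\[
\alpha_j=a_j/q_0+\beta_j,\qquad|\beta_j|\lessapprox L^{-j},\qquad3\le j\le d .
\]
Set $\Theta(t)=\sum_{j\ge3}\beta_jt^j$.

\smallskip
\emph{Step 2: the approximation persists up to $H$.}
We show by downward induction that $|\Theta^{[i]}|\lessapprox L^{-i}$ on $[-2H,2H]$ for $2\le i\le d$. This is clear for $i=d$.

Assume it for $i+1$, where $i\ge2$, and put $\Psi=wq_0(\Theta^{[i]}-\Theta^{[i]}(0))$. Then $\|\Psi\|\lessapprox L^{1-i}$ on $R$, and $|\Psi'|\lessapprox L^{-i}$. Hence $\|\Psi\|\lessapprox L^{1-i}$ on the real set $R+[0,L]$, which has measure $\gtrapprox H$. Apply (F3) with $\theta=X^{-C}$ and $\Omega=\max_{[-2H,2H]}|\Psi|$. Unless $\Psi=0$, it gives
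\[
1\lessapprox L^{1-i}(1+\Omega^{-1}).
\]
Since $L^{1-i}<X^{-C_0}$, this forces $\Omega\lessapprox L^{1-i}$. Dividing by $wq_0$ completes the induction.

The case $i=2$ yields, on $[-2H,2H]$,
\begin{equation}\label{e:Theta}
|\Theta''|\lessapprox L^{-2},\qquad|\Theta'''|\lessapprox L^{-2}H^{-1},\qquad|\beta_j|\lessapprox L^{-2}H^{2-j}.
\end{equation}

\smallskip
\emph{Step 3: $R$ lies in a progression.}
Let $h\in R$ and $i\ge2$. The number $w\sum_{j>i}\binom ji(a_j/q_0)h^{j-i}$ belongs to $q_0^{-1}\Z$. By Step 2, its distance to $\Z$ is $\lessapprox L^{-2}$, which is less than $1/q_0$. So it is an integer. By (F2), $R$ is contained in the subgroup
\[
q\Z:=\{h\in\Z:\ zha_j/q_0\in\Z\text{ for all }j\ge3\},
\]
where $1\le q\le g_0$. By \eqref{e:Theta},
\begin{equation}\label{e:high}
\|zg\alpha_j\|\lessapprox L^{-1}H^{2-j}\qquad\text{for }j\ge3,\ g\in q\Z,\ |g|\lessapprox L .
\end{equation}
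In particular $\|zq\alpha_j\|\le1/H$ for $j\ge3$. So \eqref{e:D2} gives $q\gtrsim B^{-1}\log H$.

\smallskip
\emph{Step 4: lattice points near a curve.}
Put $\Phi(t)=2z\alpha_2t+z\Theta'(t)$. For $h\in R$, the condition with $i=1$ provides an integer $n(h)$ with $|\Phi(h)-n(h)|\lesssim B/L$.

Cover $[-H,H]$ by $O(H/V)$ disjoint windows of length $V=X^{C_1}L$. By \eqref{e:Theta}, $\Phi'$ varies by at most $1/(LV)$ on a window. So the points $(h,n(h))\in q\Z\times\Z$ over a window lie in a parallelogram of area $O(BV/L)$. By (F1), the windows over which they are not collinear contain
\[
\lesssim\frac{BH}{Lq}\lesssim\frac{B^2H}{L\log H}
\]
points of $R$ in all. If these make up at least half of $R$, then \eqref{e:eta} follows.

Suppose they do not. Call a window \emph{rich} if the points over it are collinear and number at least $cV/(XL)$. For small $c$, the rich windows contain at least a quarter of $R$. By the spacing of $R$, their total length is $\gtrapprox H$.

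In a rich window, two points of $R$ are at a distance $g\lessapprox L$, so the line has slope $n/g$ with $n\in\Z$. The two extreme points are $\gtrapprox V$ apart. The mean value theorem then gives
\begin{equation}\label{e:slope}
|\Phi'-n/g|\lessapprox1/(LV)
\end{equation}
at one point of the window, and hence on all of it.

Only $\lessapprox1$ pairs $(g,n)$ can occur. Indeed, each $g$ satisfies \eqref{e:gap}, so \eqref{e:sep} shows that distinct values of $g$ are $\gtrapprox L$ apart. Also $g$ determines $n$, since $|2z\alpha_2g-n|\lessapprox1/L$ by \eqref{e:Theta} and \eqref{e:slope}.

Hence \eqref{e:slope} holds for a single pair $(g,n)$ on a set of measure $\gtrapprox H$. By Remez's inequality it holds at $0$, where $\Phi'(0)=2z\alpha_2$. Thus $q_1=2zg\lessapprox L$ satisfies $\|q_1\alpha_2\|\lessapprox1/V$. Together with \eqref{e:high}, this gives
\[
\max_{j\ge2}q_1^{j-1}\|q_1\alpha_j\|\lessapprox L/V+L/H\le2X^{-C_1}.
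\]
For large $C_1$ this contradicts \eqref{e:D1}. \qed

\section{Slowly Oscillating Phases}\label{s:slow}

In this section $F\not\to0$ and $\omega=0$. This covers case (B) and the rest of case (A). We have $p=P+u$ with $t|u'|\approx F(t)=t^{o(1)}$.

\subsection{Reduction to a Modulated Estimate}
Choose nondecreasing integers $m_k\ge1$, constant in case (B), such that $m_{k+2}\le m_k+1$ and $2^{m_k}\approx F(2^k)$ for large $k$. Put $K(n)=e(u(n))/n$ and $\nabla h(n)=h(n)-h(n-1)$.

Since $tu'$ is monotone, comparison with an integral and integration by parts give $|\sum_{N<n\le N'}K(n)|\lesssim1/F(N)$. So $K=\nabla G$, where $|G(n)|\lesssim1/F(n)$ for large $n$. For a smooth $\varphi$ supported in $[\frac14,\frac34]$, define
\[
K_k=\nabla\bigl(G\,\varphi(2^{-k}\cdot)\bigr),\qquad\mu_k=e(P)K_k\qquad(k\ge k_*),
\]
and set $K_k=\mu_k=0$ for $k<k_*$. Here $k_*$ is large, and in particular $m_k\le k$ for $k\ge k_*$. The kernel $K_k$ is supported in $[2^{k-2},2^k]$ and has sum zero. After multiplying $\varphi$ by a constant, we have
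\begin{equation}\label{e:K}
|K_k|\le2^{-k},\qquad|\nabla K_k|\lesssim2^{m_k-2k},\qquad K_k=\varphi(2^{-k}\cdot)K+O(2^{-k-m_k}).
\end{equation}
Lemma~\ref{l:vdc} and partial summation give, for $k\le j$, $h\neq 0$ and $Q\in\mathcal P$,
\begin{equation}\label{e:KK}
\Bigl|\sum_nK_j(n+h)\overline{K_k(n)}e(Q(n))\Bigr|\lesssim2^{-j}\bigl(2^{m_k}\min(1,2^{-k}|h|)\bigr)^{-c}.
\end{equation}
In particular $\|K_k*\tilde K_k\|_1\lesssim2^{-cm_k}$. Consequently, for $|\xi|\le\frac12$,
\begin{equation}\label{e:Khat}
|\hat K_k(\xi)|\lesssim\min\bigl(2^k|\xi|,\ 2^{-cm_k},\ 2^{m_k-k}/|\xi|\bigr).
\end{equation}

\begin{proposition}\label{p:slow}
For these kernels, $\mathbf N_r\lesssim r'$ for $1<r\le2$, uniformly in $k_*$. If $F\to\infty$, or if some $\alpha_j$ with $j\ge2$ is irrational, then $\mathbf M\to0$ as $k_*\to\infty$.
\end{proposition}

\begin{proof}[Proof of the remaining positive parts of Theorem~\ref{t:main}]
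Let $\psi$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Take $\varphi=\psi-\psi(2\,\cdot)$. Let $2^{b-1}<N\le2^b$, with $b$ large. The kernel $K\one_{[1,N]}-\sum_{k\le b}K_k$ is the sum of a fixed finitely supported kernel and
\[
w_N(n)=K(n)\bigl(\one_{n\le N}-\psi(2^{-b}n)\bigr)-G(n-1)\nabla\bigl(\psi(2^{-b}\cdot)\bigr)(n).
\]
Here $|w_N|\lesssim2^{-b}\one_{[2^{b-1},2^b]}$. So $\HH_p^*f\lesssim T^*f+M_{HL}f$. Proposition~\ref{p:slow} and Lemma~\ref{l:rec} give \eqref{e:sparse}.

Now assume that $F\to\infty$, or that some $\alpha_j$ with $j\ge2$ is irrational. Let $f\in L^1\cap L^\infty$. For every $\varphi$, the same two results show that $\|T^*\|_{\ell^2\to\ell^2}\to0$ as $k_*\to\infty$. By transference,
\begin{equation}\label{e:smooth}
\sum_k\Bigl(\sum_n\mu_k(n)\tau^nf\Bigr)\quad\text{converges a.e.}
\end{equation}
It remains to prove that $\sum_nw_N(n)e(P(n))\tau^nf\to0$ a.e.

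If $F\to\infty$, then $G\to0$, so the second term of $w_N$ is negligible. The terms of \eqref{e:smooth} tend to zero. By \eqref{e:K}, for every $\varphi$,
\[
\sum_n\varphi(2^{-k}n)\frac{e(p(n))}n\tau^nf\to0\quad\text{a.e.}
\]
The functions $\one_{(-\infty,\theta]}-\psi(2\,\cdot)$, $\frac14\le\theta\le\frac12$, can be approximated in $L^1(\mathbb R)$ to any accuracy by finitely many such $\varphi$. Since $f$ is bounded, this handles the first term of $w_N$, with $k=b+1$.

In case (B), $w_N$ has total variation $O(1/N)$. By partial summation, it suffices that $N^{-1}\sum_{n\le N}e(P(n))\tau^nf\to0$ a.e. These averages converge a.e.\ for every $f\in L^1$, by the polynomial Wiener--Wintner theorem of Lesigne \cite{Les}; the $\sigma$-finite statement is in \cite[Theorem 1.11]{FK}. They tend to zero in $L^2$ by the spectral theorem, because $P(n)+n\theta$ is equidistributed modulo one for every $\theta$.
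\end{proof}

Fix a dyadic interval $I_0$ of length $2^{k_0}$. Call a truncation $(g_k)$ of $g$ \emph{$(m,r)$-regular} if, whenever $k\in W(x)$, we have $k_*\le k\le k_0$, $m_k\le m$, and
\[
\av g_{I,r}\le2\quad\text{for all dyadic $I\ni x$ with $|I|\ge2^{k-m}$.}
\]
Regularity is preserved if we shrink the intervals $W(x)$ or modulate $g$. For $Q\in\mathcal P$ put
\[
D_k^Q(y)=\sum_xK_k(x-y)e(Q(x))g_k(x),\qquad\CC^Q(y)=\sup_{l\le l'}\Bigl|\sum_{k=l}^{l'}D_k^Q(y)\Bigr|,
\]
and let $\CC=\sup_{Q\in\mathcal P}\CC^Q$. With $P_y=P(\cdot-y)$, we have $D_k(y)=D_k^{P_y}(y)$.

\begin{lemma}\label{l:carl}
Let $(g_k)$ be $(m,r)$-regular, with $m\geq 1$ and $1<r\le2$.
\begin{enumerate}
\item[(a)] $\av\CC_{I_0,2}\lesssim m+r'$.
\item[(b)] If $r=2$, and $m_k\ge m/2$ whenever $g_k\ne0$, then $\av\CC_{I_0}\lesssim2^{-cm}$.
\item[(c)] Let $r=2$, let $m$ be fixed, and let some $\alpha_j$ with $j\ge2$ be irrational. Then the average of $\CC^{P_y}(y)$ over $y\in I_0$ tends to zero as $k_*\to\infty$, uniformly in $I_0$ and $(g_k)$.
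\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:slow}, assuming Lemma~\ref{l:carl}]
Put $M_i=2^i\lceil r'\rceil$. Divide $[k_*,k_0]$ into the intervals
\[
\KK_0=\{k:m_k\le M_0\},\qquad\KK_i=\{k:M_{i-1}<m_k\le M_i\}\quad(i\geq 1).
\]
In an $r$-configuration, call a term $D_k(y)$ of $Sg(y)$ with $k\in\KK_i$ \emph{near} if $s=k-\ell(y)\le2M_i$.

The terms with $s\le2M_0$ contribute $O(r')$. For a fixed $s>2M_0$, the near terms involve only scales with $m_k\ge s/4$. By \eqref{e:KK}, the kernels at these scales satisfy $|\mu_j*\tilde\mu_k(h)|\lesssim2^{-j-cs}$ unless $|h|\le2^{k-s/8}$. So Lemma~\ref{l:s} applies to them with $\eta_s\lesssim2^{-cs}$. Summing over $s$, the near terms contribute $O(r')$ to $\|Sg\|_\LL$.

Fix $i$, put $m=M_i$, and intersect each $W(x)$ with $\KK_i$. We must estimate
\[
S_ig(y)=\sum_{k\in\KK_i,\ k>\ell(y)+2m}D_k(y).
\]
For $y,y'\in J\in\LL$ and $Q\in\mathcal P$, \eqref{e:K} gives $\sum_{k>k_J+2m}|D_k^Q(y)-D_k^Q(y')|\lesssim2^{-m}$. Hence
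\begin{equation}\label{e:far}
\|S_ig\|_\LL\lesssim\av\CC_{I_0}+2^{-m}.
\end{equation}

To obtain a regular truncation, let $\ell'(x)$ be the largest $l$ with $\av g_{I_l(x),r}>2$, or $-\infty$ if there is none. Delete from $W(x)$ all $k\le\ell'(x)+m$. If $\ell(y)<k\le k_0$ and $x\in I_k(y)^+$, then the definition of a configuration forces $k>\ell'(x)$. So each $x$ affects $S_ig$ at no more than $m$ deleted scales. The deletion therefore changes $S_ig$ by $O(m\av g_{I_0^+})=O(m)$ in the norm $\|\cdot\|_\LL$. Applying \eqref{e:far} and part (a) to the new truncation, we get
\begin{equation}\label{e:far2}
\|S_ig\|_\LL\lesssim m+\rho'
\end{equation}
with $\rho=r$. The same proof gives \eqref{e:far2} for any $\rho$-configuration, $1<\rho\le2$, with the same block $\KK_i$.

This settles $i=0$. If $i\ge1$ and $|g|\le1$, no deletion is needed, and part (b) gives $\|S_ig\|_\LL\lesssim2^{-cm}$. Split a general $g$ at height $A=2^{cm/2}$. With $\rho=(1+r)/2$ we have $\rho'\le2r'$, and $\av{g\one_{|g|>A}}_{I^+,\rho}\le A^{-1/\rho'}$ on the relevant intervals. Thus
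\[
\|S_ig\|_\LL\lesssim2^{-cM_i/2}+M_i2^{-cM_i/(4r')}.
\]
The sum over $i$ is $O(r')$, so $\mathbf N_r\lesssim r'$.

To bound $\mathbf M$, let $|g|\le1$ and $r=2$. If $F\to\infty$, the least $i$ with $\KK_i\ne\emptyset$ tends to infinity with $k_*$, and we sum part (b) over $i$. In case (B) we use part (c).
\end{proof}

\subsection{The Proof of Lemma~\ref{l:carl}}
For $y\in I_0$ and $Q\in\mathcal P$ define
\begin{gather*}
\sigma_k^Q(y)=\frac14\max\Bigl(|D_k^Q(y)|,\ 2^{-k-m_k}\max_{J\subset I_k(y)^+}\Bigl|\sum_Je(Q)g_k\Bigr|\Bigr)\le1,\\
\|Q\|_{y,k}=\max_{1\le i\le d}2^{ik}\|Q^{[i]}(y)\|,
\end{gather*}
where $J$ ranges over intervals. The second quantity is subadditive in $Q$, and $\|Q\|_{y,k-1}\le\frac12\|Q\|_{y,k}$. For integers $x$ with $|x-y|\le2^{k+1}$, Taylor's formula gives
\[
\|Q\|_{x,k}\lesssim\|Q\|_{y,k},\qquad|e(Q(x))-e(Q(y))|\lesssim\|Q\|_{y,k}.
\]
For a dyadic $I\subset I_0$, $R\in\mathcal P$, $n\ge0$ and $y\in I$, put
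\[
Z_{I,R,n}(y)=\max_l\Bigl\{\Bigl|\sum_{l\le k\le k_I}D_k^R(y)\Bigr|:\ \sigma_k^R(y)\le2^{-n}\text{ for all }l\le k\le k_I\Bigr\}.
\]
Empty sums are allowed. The estimate for a single phase is the following; we prove it in the next subsection.

\begin{lemma}\label{l:tree}
We have $\av{\exp(c\,2^{cn}Z_{I,R,n})}_I\lesssim1$, with constants independent of $m$.
\end{lemma}

\emph{Step 1: listing the phases.}
We claim that there are integers $b_n=\lceil C(m+r'n)\rceil$, and families $\emptyset=\TT_0\subset\TT_1\subset\cdots$ of pairs $(I,R)$ with $I\subset I_0$ dyadic and $R\in\mathcal P$, such that $\sum_{\TT_n}|I|\le2^{b_n}|I_0|$ and
\begin{equation}\label{e:cover}
\sigma_k^Q(y)>2^{-n}\ \Longrightarrow\ I\supset I_k(y)\text{ and }\|Q-R\|_{y,k}\le2^{b_n}\text{ for some }(I,R)\in\TT_n .
\end{equation}
If $\sigma_k^Q(y)>2^{-n}$, then $|\sum we(Q)g_k|\ge2^{k-n}$, where $w$ is $2^kK_k(\cdot-y)$ or the indicator of an interval in $I_k(y)^+$. In both cases $w$ has total variation $O(2^m)$. Apply Lemma~\ref{l:sel}, with $\delta=2^{-n}$, to all these pairs $(I_k(y),we(Q))$.

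Suppose such a pair is attached to $(I',w'e(Q'))$. Then $I_k(y)$ lies in $I'$ or in one of its two dyadic neighbors. By partial summation, Lemma~\ref{l:weyl} applies to $Q-Q'$ with $L=2^k$ and $\theta\approx2^{-m}\gamma^2$. So $\|Q-Q'-Q''\|_{y,k}\lesssim\theta^{-C}$, for a polynomial $Q''$ whose coefficients are rationals in $[0,1)$ with common denominator $O(\theta^{-C})$. There are $O(\theta^{-C})$ such polynomials.

For each selected pair, list all the polynomials $Q'+Q''$, each with those of the three intervals that lie in $I_0$. Adjoining $\TT_{n-1}$ to this list gives $\TT_n$.

\smallskip
\emph{Step 2: grouping the scales.}
Define
\[
\Gamma_n(y)=2^{-n}b_{n+1}+\max_{(I,R)\in\TT_{n+1},\ y\in I}Z_{I,R,n}(y),
\]
an empty maximum being zero. Summing Lemma~\ref{l:tree} over $\TT_{n+1}$ and using Chebyshev's inequality, we get
\begin{equation}\label{e:Gamma}
\av{\Gamma_n}_{I_0,2}\lesssim2^{-cn}b_{n+1}.
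\end{equation}

Fix $y$ and $Q$. Let $\kappa_n$ be the largest $k\in[k_*,k_0]$ for which some $(I,R)\in\TT_n$ has $I\supset I_k(y)$ and $\|Q-R\|_{y,k}\le2^{b_n}+1$. If there is none, put $\kappa_n=k_*-1$. The sequence $\kappa_n$ is nondecreasing. By \eqref{e:cover}, $|D_k^Q(y)|\le4\cdot2^{-n}$ for $k>\kappa_n$. We claim that
\begin{equation}\label{e:level}
\Bigl|\sum_{k=l}^{l'}D_k^Q(y)\Bigr|\lesssim\Gamma_n(y)\qquad\text{whenever }\kappa_n<l\le l'\le\kappa_{n+1}.
\end{equation}

Let $(I,R)\in\TT_{n+1}$ realize $\kappa_{n+1}$, and put $\kappa=\kappa_{n+1}-b_{n+1}-n-1$. The terms with $k>\kappa$ contribute $O(2^{-n}b_{n+1})$, so we may assume $\kappa>\kappa_n$. For $k\le\kappa$ we have $\|Q-R\|_{y,k}\le2^{k-\kappa-n}$, and therefore
\[
D_k^Q(y)=e(Q(y)-R(y))D_k^R(y)+O(2^{k-\kappa-n}).
\]
Moreover, $\sigma_k^R(y)\le2^{-n}$ for every $k>\kappa_n$. Otherwise \eqref{e:cover} would give $(I',R')\in\TT_n$ with $I'\supset I_k(y)$ and $\|R-R'\|_{y,k}\le2^{b_n}$. Then $\|Q-R'\|_{y,\kappa_n+1}\le2^{b_n}+1$, contrary to the definition of $\kappa_n$. So the sum of $D_k^R(y)$ over any subinterval of $(\kappa_n,\kappa]$ is at most $2Z_{I,R,n}(y)$ in modulus. This proves \eqref{e:level}.

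Every $k$ with $D_k^Q(y)\ne0$ is at most $\kappa_n$ for large $n$. Hence
\begin{equation}\label{e:tail}
\CC^Q(y)\lesssim\sum_{n'\ge n}\Gamma_{n'}(y)\qquad\text{if }\kappa_n=k_*-1 .
\end{equation}
With $n=0$, this and \eqref{e:Gamma} prove (a).

\smallskip
\emph{Step 3: proof of \textup{(b)}.}
By (a), we may assume that $m$ is large. Put $n=\lfloor\epsilon m\rfloor$, with $\epsilon>0$ a small constant. Let $E$ be the set of $y\in I_0$ with $\sigma_k^Q(y)>2^{-n}$ for some $k$ and $Q$.

At a point $y\notin E$, \eqref{e:cover} holds with $\TT_n$ replaced by the empty family. So Step 2 can be started from $\kappa_n=k_*-1$, and $\CC(y)\lesssim\sum_{n'\ge n}\Gamma_{n'}(y)$. By \eqref{e:Gamma}, the average of this bound is $O(2^{-cm})$.

The second entry in the definition of $\sigma_k^Q$ contributes at most $2^{-m/2}$. So each $y\in E$ has $|D_k^Q(y)|>2^{-n}$ for some $k$ and $Q$. Apply Lemma~\ref{l:sel} to the pairs $(I_k(y),2^kK_k(\cdot-y)e(Q))$; here $\gamma\approx2^{-2n}$. If $(y,k)$ is attached to $(y',j)$ and $\epsilon$ is small, then \eqref{e:KK} forces $|y-y'|\le2^{j-m/4}$. Since $j\ge m/2$, it follows that
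\[
|E|\lesssim\gamma^{-4}2^{-m/4}|I_0|\lesssim2^{-m/8}|I_0| .
\]
On $E$ we use (a) and Cauchy--Schwarz.

\smallskip
\emph{Step 4: proof of \textup{(c)}.}
Fix $n$ and a large integer $M$. Let $E$ be the set of $y\in I_0$ for which $\kappa_n\ge k_*$ when $Q=P_y$. Each $y\in E$ lies in $I$ for some $(I,R)\in\TT_n$ with $|I|\ge2^{k_*}$ and $\|P_y-R\|_{y,k_*}\le2^{b_n+1}$. If $y$ and $y+h$ share such a pair, with $1\le h\le M\le2^{k_*}$, then
\[
\|P-P(\cdot-h)\|_{0,k_*}\lesssim2^{b_n}.
\]
Let $j\ge2$ be maximal with $\alpha_j$ irrational. The coefficient of degree $j-1$ in $P-P(\cdot-h)$ is irrational. So the last inequality fails for all $1\le h\le M$ once $k_*$ is large. Then $|E|\le2^{b_n+1}|I_0|/M$.

By \eqref{e:Gamma}, \eqref{e:tail} and (a), the average in (c) is $\lesssim_m2^{-cn}+(2^{b_n}/M)^{1/2}$. Choose $n$ large, and then $M$. \qed

\subsection{The Proof of Lemma~\ref{l:tree}}
Put $\delta=2^{-n}$. Call a dyadic $I'\subset I$ \emph{light} if every dyadic $I''$ with $I'\subset I''\subset I$, say of length $2^k$, satisfies
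\[
\max_{J\subset(I'')^+}\Bigl|\sum_Je(R)g_k\Bigr|\le4\delta2^{k+m_k}.
\]
Let $U_k$ be the union of $(I')^+$ over the light $I'$ of length $2^k$. These sets increase with $k\le k_I$, and are empty for $k>k_I$. So $h_k=e(R)g_k\one_{U_k}$ is again a regular truncation. By construction,
\begin{equation}\label{e:small}
\Bigl|\sum_Jh_k\Bigr|\lesssim\delta2^{k+m_k}\quad\text{for every interval $J$ with $|J|\le2^k$.}
\end{equation}
Put $E_k(y)=\sum_xK_k(x-y)h_k(x)$. For dyadic $J\subset I$ and $y\in J$, let
\[
Z_J(y)=\max_l\Bigl\{\Bigl|\sum_{l\le k\le k_J}E_k(y)\Bigr|:\ |E_k(y)|\le4\delta\text{ for all }l\le k\le k_J\Bigr\}.
\]
If $I_k(y)$ is light, then $E_k(y)=D_k^R(y)$. Hence $Z_{I,R,n}\le Z_I$, and it suffices to estimate $Z_I$.

\smallskip
\emph{Step 1: an $\ell^2$ bound.}
For dyadic $J\subset I$ and $i\ge1$, we claim that
\begin{equation}\label{e:V}
V_i=\max_l\Bigl|\sum_{l\le k\le k_J,\ m_k=i}E_k\Bigr|\quad\text{satisfies}\quad\av{V_i}_{J,2}\lesssim(\delta2^{-i})^{c_1},
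\end{equation}
for some $0<c_1\le\frac12$. We may assume $i\le m$. In this step, restrict $h_k$ to $J^+$, and set it to zero unless $k\le k_J$ and $m_k=i$. Since each $W(x)$ is an interval, regularity on the two halves of $J^+$ gives
\[
\sum_k\|h_k-h_{k-1}\|_1\lesssim|J| .
\]

For $j\ge0$ let $\chi_j=2^{-j}\one_{[0,2^j)}$. Let $\Pi_j$ be the Fourier projection onto $2^{-j-2}<|\xi|\le2^{-j-1}$. The function
\[
|\hat\chi_j|^2-|\hat\chi_{j+1}|^2=|\hat\chi_j|^2\sin^2(\pi2^j\xi)
\]
is nonnegative, and is $\gtrsim1$ on that frequency set. Fix $t\in\Z$, and use only the scales $k\ge t$, reading $h_{t-1}$ as zero. By \eqref{e:small} and regularity,
\[
\|\chi_{k-t}*h_k\|_\infty+\|\chi_{k-t}*h_{k-1}\|_\infty\lesssim A_t:=\min\bigl(\delta2^i(1+2^t),\ 1+2^{t-i}\bigr).
\]
Shifting the index in the second sum below, we obtain
\begin{align*}
\sum_{k\ge t}\|\Pi_{k-t}h_k\|_2^2&\lesssim\sum_{k\ge t}\|\chi_{k-t}*h_k\|_2^2-\sum_{k\ge t}\|\chi_{k-t+1}*h_k\|_2^2\\
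&=\sum_{k\ge t}\bigl(\|\chi_{k-t}*h_k\|_2^2-\|\chi_{k-t}*h_{k-1}\|_2^2\bigr)\lesssim A_t|J| .
\end{align*}

The lacunary maximal operator $h\mapsto\sup_l|\sum_{j\ge l}\Pi_jh|$ is bounded on $\ell^2$. Indeed, $\sum_{j\ge l}\Pi_jh$ differs from $\chi_l*h$ by a term that is square summable in $l$. Apply this operator to $\sum_{k\ge t}\Pi_{k-t}E_k$, use \eqref{e:Khat}, and sum over $t$. We get
\[
\av{V_i}_{J,2}\lesssim\sum_{t\in\Z}\min(2^t,2^{-ci},2^{i-t})A_t^{1/2}\lesssim\min(\delta^{1/2}2^i,\ 2^{-ci/2}).
\]
A weighted geometric mean of the last two bounds gives \eqref{e:V}.

\smallskip
\emph{Step 2: a John--Nirenberg argument.}
Put $\eta=C_1\delta^{c_1}$, with $C_1$ large, and fix $J$. Suppose that $y\in J$ and $|\sum_{l\le k\le k_J}E_k(y)|>\eta$ for some $l$. Take the largest such $l$, and put
\[
i(y)=m_l,\qquad J(y)=I_{\max(0,\,l-m_l-n)}(y).
\]
For $y'\in J(y)$, \eqref{e:K} and $m_{k+2}\le m_k+1$ give
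\[
\sum_{k\ge l}|E_k(y)-E_k(y')|\le C\sum_{k\ge l}2^{m_k-k}|y-y'|\le C\delta\le\eta/2 .
\]
Consequently, on $J(y)$,
\[
\sum_{i\ge i(y)}V_i>\eta/2,\qquad Z_J\le\tfrac32\eta+4\delta(i(y)+n)+Z_{J(y)}\le3\eta\,i(y)+Z_{J(y)} .
\]
The three middle terms account for the scales above $l$, the scales in $(k_{J(y)},l]$, and the remaining scales.

Let $J_\nu=J(y_\nu)$ be the distinct maximal intervals among the $J(y)$. Outside their union, $Z_J\le\eta$. By \eqref{e:V} and Chebyshev's inequality,
\[
\sum_{\nu:\ i(y_\nu)=i}|J_\nu|\lesssim C_1^{-2}2^{-2c_1i}|J| .
\]
So the finite number $\Phi=\max_{J\subset I}\av{\exp(\epsilon Z_J/\eta)}_J$ satisfies
\[
\Phi\le e^\epsilon+CC_1^{-2}\,\Phi\sum_{i\ge1}2^{-2c_1i}e^{3\epsilon i}.
\]
For small $\epsilon$ and large $C_1$, the last term is at most $\Phi/2$. Hence $\Phi\lesssim1$. \qed

\section{Divergence}\label{s:div}

First consider case (B), with $\alpha_j$ rational for all $j\ge2$. The sequence $e(P(n)-\alpha_1n)$ is periodic. So for some $\theta$, the sequence $e(P(n)+n\theta)$ is periodic with mean $\zeta\ne0$. Since $tu'\to\lambda$, for small fixed $\epsilon>0$ we have
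\[
\Bigl|\sum_{N<n\le(1+\epsilon)N}\frac{e(p(n)+n\theta)}n\Bigr|\to\Bigl|\zeta\int_1^{1+\epsilon}t^{2\pi i\lambda-1}\,dt\Bigr|\ne0 .
\]
Thus \eqref{e:series} diverges everywhere for the rotation by $\theta$ and $f(x)=e(x)$.

Case (C) rests on the following proposition.

\begin{proposition}\label{p:fail}
Let $p=P+u$ with $tu'(t)\to0$. If \eqref{e:D1} or \eqref{e:D2} fails, then $\HH_p^*$ is not of weak type $(1,1)$.
\end{proposition}

\begin{proof}[End of the proof of Theorem~\ref{t:main}, assuming Proposition~\ref{p:fail}]
We use Stein's theorem \cite{St} on sequences of bounded translation invariant operators $T_N$ on $L^1(\mathbb R/\Z)$. It says that if $\sup_N|T_Nf|$ is finite on a set of positive measure for each $f\in L^1$, then this maximal operator is of weak type $(1,1)$.

Let $T_N$ be the partial sums of \eqref{e:series} for an irrational rotation. A weak type bound for them passes to $\HH_p^*$, by testing on functions carried by a long sequence of disjoint iterates of a small arc. So there is no such bound, and some $f\in L^1$ has $\sup_N|T_Nf|=\infty$ a.e.
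\end{proof}

In proving Proposition~\ref{p:fail} we may assume $\alpha_0=\alpha_1=0$, by modulating $f$.

\subsection{Failure of \eqref{e:D1}}
Fix a large integer $M$. For each $\epsilon>0$ there are arbitrarily large $q$ with $\|q\alpha_j\|\le\epsilon q^{1-j}$ for all $j\ge2$. Take $\epsilon$ small and $q$ large. Then there is a polynomial $\rho$ with coefficients in $q^{-1}\Z$ such that
\[
|p(n)-\rho(n)-u(q)|\le\tfrac1{100},\qquad q<n\le Mq .
\]
Let $f$ be the indicator of $q\Z\cap[0,2Mq]$. The sequence $e(\rho(n))$ has period $q$. So for $Mq\le x\le2Mq$,
\[
\Bigl|\sum_{q<n\le Mq}\frac{e(p(n))}nf(x-n)\Bigr|\gtrsim\sum_{\substack{q<n\le Mq\\ n\equiv x\ (\mathrm{mod}\ q)}}\frac1n\gtrsim\frac{\log M}q .
\]
As $\|f\|_1=2M+1$, the weak type norm of $\HH_p^*$ is $\gtrsim\log M$. Since $M$ was arbitrary, it is infinite.

\subsection{Failure of \eqref{e:D2}}
We may now assume \eqref{e:D1}. We will place point masses at many scales so that their phases agree. The loss is then the logarithmic one for sums of translates of $1/|x|$ in weak $L^1$, familiar from Stein and Weiss \cite{SW}. The constants below do not depend on $N$ or $q$.

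\smallskip
\emph{Parameters.}
Fix a large integer $N$. Choose an integer $L_0\ge N^3$ with $t|u'(t)|\le1/N$ for $t\ge L_0/N^2$. For every $A$ there is $q\ge1$ with $\|q\alpha_j\|\le e^{-Aq}$ for all $j\ge3$. Put
\[
L_1=2^{Nq}L_0,\qquad H=q^2L_1 .
\]
We take $A$ so large, in terms of $N$ and $L_0$, that $(4H)^{d+1}\le e^{Aq}$. Then
\begin{equation}\label{e:quad}
P(n)=\alpha_2n^2+\rho(n)+O(1/H),\qquad1\le n\le H,
\end{equation}
where $\rho$ has coefficients in $q^{-1}\Z$.

Let $\xi_y\in(-\frac12,\frac12]$ be congruent to $2\alpha_2y$ modulo one. Apply \eqref{e:D1} to $2|y|$, where $y\in q\Z$ and $0<|y|\le2H$. The terms with $j\ge3$ are at most $1/H$, so
\begin{equation}\label{e:bad}
|y\,\xi_y|\gtrsim1,\qquad y\in q\Z,\ 0<|y|\le2H .
\end{equation}

Let $Y_0=q\Z\cap[-H,H]$. For any interval $J$ and $0<\theta\le\frac14$,
\begin{equation}\label{e:bohr}
|\{y\in Y_0\cap J:|\xi_y|\le\theta\}|\lesssim1+\sqrt{\theta|J|}+\theta|J|/q .
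\end{equation}
Indeed, the points $(y,\xi_y)$ lie in a lattice of covolume $q$. If they are not collinear, we use (F1). If they are collinear and number $M+1\geq 2$, then two of them differ by at most $|J|/M$ in $y$ and $2\theta/M$ in $\xi_y$. By \eqref{e:bad}, $M^2\lesssim\theta|J|$. In the other direction, the pigeonhole principle gives
\begin{equation}\label{e:bohr2}
|\{y\in Y_0:|\xi_y|\le\theta\}|\gtrsim\theta H/q .
\end{equation}

\smallskip
\emph{The test function.}
Define
\[
L_y=\frac1{100|\xi_y|},\qquad w_y=\frac{L_y}N,\qquad Y=\{y\in Y_0:L_0\le L_y\le L_1\}.
\]
For any interval $J$, sum \eqref{e:bohr} over the $O(Nq)$ dyadic ranges $L_y\approx L$ with $L\lesssim N|J|$. This gives
\begin{equation}\label{e:pack}
\sum_{y\in Y\cap J,\ w_y\le|J|}w_y\lesssim\sum_L\frac LN\Bigl(1+\sqrt{|J|/L}+\frac{|J|}{qL}\Bigr)\lesssim|J| .
\end{equation}
By \eqref{e:bohr} and \eqref{e:bohr2},
\[
\sum_{y\in Y}L_y\ge\int_{L_0}^{L_1}\Bigl(\frac{cH}{qL}-\frac{CH}{qL_1}\Bigr)dL\gtrsim NH .
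\]
Hence $\sum_Yw_y\approx H$. Our test function is
\[
f=\sum_{y\in Y}w_y\,e\bigl(\alpha_2y^2-u(L_y)\bigr)\delta_y,\qquad\|f\|_1\approx H .
\]
If $x=y+n$ with $y\in Y$, then modulo one we have $\alpha_2n^2+\alpha_2y^2\equiv\alpha_2x^2-\xi_yn$ and $\rho(n)\equiv\rho(x)$. So by \eqref{e:quad}, up to an error of $\ell^1$ norm $O(\log H)$,
\[
\sum_{n=1}^H\frac{e(p(n))}nf(x-n)=e\bigl(\alpha_2x^2+\rho(x)\bigr)\sum_{y\in Y}\phi_y(x-y),
\]
where
\[
\phi_y(n)=\frac{w_y}n\,e\bigl(u(n)-u(L_y)-\xi_yn\bigr)\one_{[1,H]}(n).
\]
Write $\sum_y\phi_y(x-y)=\Sigma_1+\Sigma_2+\Sigma_3$, according as $n=x-y$ lies in $(0,w_y/N]$, $(w_y/N,L_y]$ or $(L_y,H]$. The support of $\Sigma_1$ has $O(H/N)$ points.

\smallskip
\emph{The main term.}
In the second range, $|u(n)-u(L_y)|\le2N^{-1}\log N$ and $|\xi_yn|\le\frac1{100}$. So $\operatorname{Re}\phi_y(n)\ge w_y/(2n)$ there, and
\[
2\operatorname{Re}\Sigma_2\ge Z:=\sum_{1\le s\le\log_2N}Z_s,\qquad Z_s(x)=2^{-s}\sum_{y\in Y}\one_{(2^{s-1}w_y,\,2^sw_y]}(x-y).
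\]
We have $\|Z_s\|_1\approx H$. By \eqref{e:pack},
\[
\|Z_s\|_2^2\lesssim\sum_{y'\in Y}\ \sum_{\substack{y\in Y,\ w_y\le w_{y'}\\|y-y'|\le2^sw_{y'}}}2^{-s}w_y\lesssim\sum_{y'\in Y}w_{y'}\lesssim H .
\]
Thus $\|Z\|_1\approx H\log N$ and $\|Z\|_2\lesssim H^{1/2}\log N$. Since $Z$ is supported in $[-H,2H]$, the Paley--Zygmund inequality shows that $\operatorname{Re}\Sigma_2\gtrsim\log N$ at $\gtrsim H$ points.

\smallskip
\emph{The tail.}
For $s\ge1$, let $\phi_{y,s}(x)$ be $\phi_y(x-y)$ restricted to $2^{s-1}L_y<x-y\le2^sL_y$. Fix $y'$, and consider $y$ with $L_y\le L_{y'}$. The inner product $\langle\phi_{y,s},\phi_{y',s}\rangle$ vanishes unless $|y-y'|\le2^sL_{y'}$. Partial summation gives
\[
|\langle\phi_{y,s},\phi_{y',s}\rangle|\lesssim\frac{w_yw_{y'}}{2^sL_{y'}}\min\Bigl(1,\frac1{2^sL_y|\xi_y-\xi_{y'}|}\Bigr).
\]
By \eqref{e:pack}, the $y$ with $|\xi_y-\xi_{y'}|\ge2^{-1-s/2}|\xi_y|$ contribute $O(2^{-s/2}w_{y'})$ in total.

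The other $y$ satisfy $L_y\ge L_{y'}/2$ and $|\xi_y-\xi_{y'}|\le2^{-s/2}/L_{y'}$. By \eqref{e:bad}, they are $\gtrsim2^{s/2}L_{y'}$ apart. So $O(2^{s/2})$ of them are relevant, and each contributes $O(2^{-s}w_{y'})$.

Summing over $y'$ gives $\|\sum_y\phi_{y,s}\|_2^2\lesssim2^{-s/2}H$. Hence $\|\Sigma_3\|_2\lesssim H^{1/2}$, and $|\Sigma_3|>\sqrt{\log N}$ at only $O(H/\log N)$ points.

\smallskip
For large $N$ we conclude that $\HH_p^*f\gtrsim\log N$ at $\gtrsim H$ points, while $\|f\|_1\lesssim H$. This completes the proof of Proposition~\ref{p:fail}. \qed

\end{document}
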